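\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ho}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global regularity and stabilization of a 3-D parabolic-elliptic system with tensor conductivity arising in biological transport networks}
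\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract:}
We study the tensor version of the Hu--Cai model of network formation,
\begin{equation*}
\left\{
\begin{aligned}
&\CC_t-\kappa\Delta\CC+\alpha(|\CC|^2+\eps)^{\frac{\gamma-2}{2}}\CC=\nabla p\otimes\nabla p,\\
&-\nabla\cdot\left[(r\I+\CC)\nabla p\right]=S,
\end{aligned}
\right.
\end{equation*}
in a bounded domain of dimension two or three. Global weak solutions are known when the energy is convex. Whether they can become singular had not been decided, and in three dimensions the energy is supercritical. We prove that no singularity occurs, in finite or in infinite time. For every $\kappa>0$ and $r>0$, each square integrable positive semidefinite initial tensor gives rise to a unique global solution. This solution is classical for $t>0$, is uniformly bounded away from $t=0$, and converges to a steady state. The result covers $\gamma>1$ with $\eps=0$ and all $\gamma>0$ with $\eps>0$, hence also the regularized nonconvex costs used in simulations. Our main estimate is independent of the background permeability $r$. As a consequence, the degenerate system with $r=0$ also has a unique global solution, with a H\"older continuous conductivity.}

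\section{Introduction and main results}

Leaf veins and blood vessels adapt their conductivity to the flow that they carry. Hu and Cai \cite{HC13} described this feedback by a system of ordinary differential equations on a graph, in which pumping power competes with a metabolic cost. Two continuum models have grown out of their work. In the first one the network is represented by a conductance vector $\m$ and the fluid by a pressure $p$:
\begin{equation}\label{eq-vec}
\m_t-\kappa\Delta\m+|\m|^{2(\gamma-1)}\m=(\m\cdot\nabla p)\nabla p,\qquad
-\nabla\cdot\left[(\I+\m\otimes\m)\nabla p\right]=S.
\end{equation}
The second one was introduced in \cite{HC19} and analysed by Haskovec, Markowich and Pilli \cite{HMP22}. It drops the restriction to rank one, and its unknown is a symmetric positive semidefinite tensor $\CC$. The corresponding initial-boundary value problem in $\Omega\subset\R^d$ is
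\begin{equation}\label{eq-main}
\left\{
\begin{aligned}
&\CC_t-\kappa\Delta\CC+g(\CC)=\nabla p\otimes\nabla p,&&x\in\Omega,\ t>0,\\
&-\nabla\cdot\left[(r\I+\CC)\nabla p\right]=S,&&x\in\Omega,\ t>0,\\
&\mathcal B\CC=\mathbf 0,\quad (r\I+\CC)\nabla p\cdot\nu=0,&&x\in\partial\Omega,\ t>0,\\
&\CC(x,0)=\CC_0(x),&&x\in\Omega,
\end{aligned}
\right.
\end{equation}
with the normalization $\io p\,dx=0$. Here $S=S(x)$ describes sources and sinks, $\kappa$ is the diffusivity, $r$ is a background permeability and $\nu$ is the outer normal. The boundary operator is either $\mathcal B\CC=\CC$ (Dirichlet case, as in \cite{HMP22}) or $\mathcal B\CC=\partial_\nu\CC$ (Neumann case, as in \cite{ABHMR23}). The metabolic term is the gradient of the cost $W$, where
\begin{equation}\label{eq-g}
W(\CC)=\frac\alpha\gamma(|\CC|^2+\eps)^{\frac\gamma2},\qquad g(\CC)=\beta(\CC)\CC,\qquad \beta(\CC)=\alpha(|\CC|^2+\eps)^{\frac{\gamma-2}2}.
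\end{equation}
Applications call for $\frac12\le\gamma\le1$. For $\gamma<1$ the cost is not convex and, if $\eps=0$, the term $g$ is singular at the origin. Simulations therefore use a regularization; the one in \eqref{eq-g} is that of \cite{HMPZ25}.

Both systems are gradient flows, and they share two obstacles to regularity. The energy controls the source term of the parabolic equation only in $L^1$, and it gives no pointwise bound on the coefficients of the elliptic equation. For \eqref{eq-vec}, global weak solutions were constructed in \cite{HMP15,HMPS16}. In two dimensions Xu \cite{Xu22} proved that they are H\"older continuous. Carrillo, Li and Xie \cite{CLX25} then obtained uniform-in-time bounds and exponential stabilization when $\kappa$ is large. In three dimensions the literature provides partial regularity \cite{LX18} and lower bounds for the life span \cite{Xu21}, but no global regularity for large data.

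Less is known about \eqref{eq-main}, which is the subject of several numerical studies \cite{ABHMR22,ABHMR23,HMPZ25}. It was shown in \cite{HMP22} that the energy
\begin{equation}\label{eq-energy}
\E[\CC]=\frac\kappa2\io|\nabla\CC|^2dx+\io W(\CC)\,dx+\io(r\I+\CC)\nabla p\cdot\nabla p\,dx
\end{equation}
is convex for $\gamma\ge1$. This yields a unique global weak solution when $r>0$ and $d\le3$. To the best of our knowledge, it has remained open whether these solutions are bounded, let alone classical. For $\gamma<1$ the authors of \cite{HMPZ25}, who work without diffusion, report only a local result in H\"older spaces. The limit $r\to0$ is a further issue. The derivation from the discrete model in \cite{HMP22} is carried out with $r=0$, and the computations in \cite{ABHMR23} become severely ill-conditioned as $r$ decreases. Recently Haskovec, Markowich and Zampini \cite{HMZ26} studied degenerate conductivities through a relaxed energy, and considered when the resulting abstract gradient flow obeys a pointwise evolution law.

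In this paper we settle the regularity problem for \eqref{eq-main} in the physical dimensions, for data of any size and for every diffusivity, and we solve the problem with $r=0$. Let $\Sym$ be the space of symmetric $d\times d$ matrices. We assume that
\begin{equation}\label{eq-H}
\left\{
\begin{aligned}
&d\in\{2,3\},\ \text{and }\Omega\subset\R^d\text{ is a bounded domain with smooth boundary},\\
&\kappa,\alpha>0,\quad r,\eps\in[0,1],\quad \gamma>0\text{ if }\eps>0,\quad\gamma>1\text{ if }\eps=0,\\
&S\in\Ho^1(\Ob),\quad\textstyle\io S\,dx=0,\quad \CC_0\in L^2(\Omega;\Sym),\quad\CC_0\ge0.
\end{aligned}
\right.
\end{equation}
The restriction $r,\eps\le1$ is only a normalization, as the substitution $(\CC,p)\mapsto(\ell\CC,\ell^{1/2}p)$ with small $\ell>0$ shows.

Put $\V=H^1_0(\Omega)$ in the Dirichlet case and $\V=H^1(\Omega)$ in the Neumann case. We call $(\CC,p)$ a \emph{strong solution} of \eqref{eq-main} if it has the following properties. The tensor $\CC\ge0$ belongs to $\Ho([0,\infty);L^2)\cap\Ho(\Ob\times(0,\infty))$ and $\CC(0)=\CC_0$. Moreover
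\[
\CC\in L^\infty_{\rm loc}((0,\infty);\V),\qquad \CC_t\in L^2_{\rm loc}((0,\infty);L^2),\qquad p\in L^\infty_{\rm loc}((0,\infty);H^1).
\]
Finally, for a.e.\ $t>0$ we have $\io p\,dx=0$ and
\begin{align}
\io\big(\CC_t:\B+\kappa\nabla\CC:\nabla\B+g(\CC):\B\big)dx&=\io\B\nabla p\cdot\nabla p\,dx,&&\B\in\V\cap\Ho(\Ob;\Sym),\label{eq-wC}\\
\io(r\I+\CC)\nabla p\cdot\nabla\phi\,dx&=\io S\phi\,dx,&&\phi\in H^1(\Omega).\label{eq-wp}
\end{align}

\begin{theorem}\label{th-main}
Assume \eqref{eq-H} and $r>0$. Then, for either boundary condition, problem \eqref{eq-main} has exactly one strong solution, and the following statements hold.
\begin{itemize}
\item[i)] The solution is classical in $\Ob\times(0,\infty)$. There is $\mu\in(0,1)$ such that for each $\tau>0$
\begin{equation}\label{eq-class}
\sup_{t\ge\tau}\Big(\|\CC(t)\|_{\Ho^{2+\mu}(\Ob)}+\|\CC_t(t)\|_{\Ho^{\mu}(\Ob)}+\|p(t)\|_{\Ho^{2+\mu}(\Ob)}\Big)<\infty.
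\end{equation}
\item[ii)] There is a classical stationary solution $(\CC_\infty,p_\infty)$ with $\CC_\infty\ge0$ such that $\CC(t)\to\CC_\infty$ and $p(t)\to p_\infty$ in $\Ho^2(\Ob)$ as $t\to\infty$.
\item[iii)] In the Dirichlet case with $\gamma\ge1$, this stationary solution is the only classical one with positive semidefinite conductivity, and
\begin{equation}\label{eq-exp}
\|\CC(t)-\CC_\infty\|_{L^2}\le e^{-\kappa\lambda_1t}\|\CC_0-\CC_\infty\|_{L^2},\quad t>0,
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-deg}
Assume \eqref{eq-H}. For either boundary condition and every $r\in[0,1]$, including $r=0$, problem \eqref{eq-main} has exactly one strong solution $(\CC^r,p^r)$, and the following statements hold.
\begin{itemize}
\item[i)] Given $\theta\in(0,\frac12)$, $\tau>0$ and $\Omega'\Subset\Omega$, there is $K>0$, independent of $r$ and $t$, such that for a.e.\ $t\ge\tau$
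\begin{equation}\label{eq-unif}
\|\CC^r\|_{\Ho^\theta(\Ob)}+\|\CC^r\|_{H^1}+\|\CC^r_t\|_{L^2}+\|\nabla p^r\|_{L^2}+\|\CC^r\|_{H^2(\Omega')}+\|\nabla p^r\|_{L^4(\Omega')}\le K.
\end{equation}
In particular, the first equation of \eqref{eq-main} holds almost everywhere also when $r=0$.
\item[ii)] As $r\to0$, we have $\CC^r\to\CC^0$ locally uniformly in $\Ob\times(0,\infty)$ and $\nabla p^r\to\nabla p^0$ in $L^2_{\rm loc}(\Omega\times(0,\infty))$.
\item[iii)] Suppose that $\eps>0$ or $\gamma\ge2$, and that the matrix $\io\CC_0\,dx$ is positive definite. Then $\CC^0$ is positive definite and $(\CC^0,p^0)$ is classical in $\Omega\times(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\eps=0$, $\gamma>1$, $r>0$, and consider the Dirichlet case. Then Theorem \ref{th-main} is a regularity theorem for the gradient flow constructed in \cite{HMP22}. Indeed, the last term of $\E[\B]$ is at least $2\io Sp(t)\,dx-\io(r\I+\B)\nabla p(t)\cdot\nabla p(t)\,dx$, with equality for $\B=\CC(t)$. Since the other two terms are convex, $\E[\B]\ge\E[\CC(t)]-\io\CC_t:(\B-\CC(t))\,dx$. Thus our solution is the unique $L^2$-gradient flow of $\E$ starting from $\CC_0$. The borderline case $\gamma=1$, $\eps=0$ is treated in Remark \ref{re-one}.
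\end{remark}

\begin{remark}
The initial energy need not be finite. For instance, Theorem \ref{th-deg} applies to $r=0$ and $\CC_0=\mathbf 0$, where the pressure equation has no solution at $t=0$ unless $S\equiv0$.
\end{remark}

\begin{remark}
For $\gamma<1$ our bounds depend on $\eps$, so the singular case $\gamma<1$, $\eps=0$ is not covered. Neither is the case $\kappa=0$. We also make no claim about the vector model \eqref{eq-vec} in three dimensions, for which the cancellation described below is only partial.
\end{remark}

\noindent{\bf Main obstacles and strategy of the proof.-}
The principal part of \eqref{eq-main} is invariant under $(x,t)\mapsto(\ell x,\ell^2t)$. With respect to this scaling the energy is critical for $d=2$ and supercritical for $d=3$. A similar quadratic source appears in the thermistor problem, where Li and Yang \cite{LY15} show that the scalar conductivity is an $A_2$ weight. That approach does not control the ratio between the eigenvalues of a tensor.

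We start instead from the key idea of Carrillo, Li and Xie \cite[Lemma 2.4]{CLX25}. They test the pressure equation with second derivatives of $p$, and integrate by parts so that the undifferentiated conductivity only contributes terms that have a sign or are controlled by the energy. No pointwise bound on the conductivity is then needed. For stationary solutions they add this identity to the one for the conductivity \cite[Lemma 3.3]{CLX25}. One of the two critical terms cancels, and the other is absorbed in two dimensions when $\kappa$ is large. For the tensor model the cancellation is complete. If there were no boundary, the two identities would read
\begin{align*}
\int(r\I+\CC)\nabla\partial_ip\cdot\nabla\partial_ip+\int\partial_i\CC\,\nabla p\cdot\nabla\partial_ip&=\int\partial_iS\,\partial_ip,\\
\kappa\int|\nabla\partial_i\CC|^2+\int\partial_ig(\CC):\partial_i\CC-2\int\partial_i\CC\,\nabla p\cdot\nabla\partial_ip&=\int\CC_t:\partial_i^2\CC,
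\end{align*}
and twice the first plus the second contains no critical term. Hence $\|\CC\|_{H^2}$ is controlled by $\|\CC_t\|_{L^2}$. The latter quantity is subcritical for $d\le3$. It is bounded thanks to the convexity found in \cite{HMP22}, by the smoothing argument of Br\'ezis \cite{Br73}; see Lemma \ref{le-energy}.

In a domain, normal derivatives produce a boundary integral that is again critical. We therefore differentiate only along fields tangent to $\partial\Omega$, as in Nirenberg's method \cite{Ni55}. Normal derivatives are usually recovered from the equations afterwards, but this would require the ellipticity bounds that we lack. We avoid that step by observing that, for $d\le3$, tangential regularity alone implies H\"older continuity (Lemma \ref{le-embed}). The commutator terms are estimated through the trace of the first equation, which controls $|\nabla p|^2$ with no reference to $r$ (Lemma \ref{le-trace}). Finally, the limit $r\to0$ requires us to exclude oscillations of $\nabla p$ along the kernel of $\CC$. This follows from the evolution of a logarithmic determinant (Lemma \ref{le-logdet}).

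Section \ref{se-bdd} contains the a priori estimates. Rough data and the degenerate problem are treated in Section \ref{se-deg}, and the long-time behaviour in Section \ref{se-lim}. Three auxiliary results are collected in the Appendix.

\vskip 2mm
\noindent{\bf Notation.}
We write $\A=r\I+\CC$. The Frobenius product and norm are $\B:\HH$ and $|\B|$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We use the same symbols for spaces of scalar and of matrix-valued functions, and omit $dx$ from now on. Constants $K$ may depend on $\Omega$, $\kappa$, $\alpha$, $\gamma$, $\|S\|_{\Ho^1}$, an upper bound for $\|\CC_0\|$, and on fixed auxiliary objects such as $\tau$, $\theta$, $\Omega'$ or a vector field. They never depend on $t$ or $r$, and they depend on $\eps$ only if $\gamma<1$.

\section{Uniform boundedness of classical solutions}\label{se-bdd}

The aim of this section is to prove \eqref{eq-unif} for smooth data. Except in Lemma \ref{le-comp}, we assume here that $r,\eps\in(0,1]$.

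We first record some properties of $g$. Put $\lambda=0$ if $\gamma\ge1$ and $\lambda=\alpha\eps^{\gamma/2-1}$ if $\gamma<1$. For $\CC,\HH\in\Sym$,
\begin{equation}\label{eq-g1}
Dg(\CC)\HH:\HH=\beta(\CC)\Big(|\HH|^2+(\gamma-2)\frac{(\CC:\HH)^2}{|\CC|^2+\eps}\Big)\ge\min\{1,\gamma-1\}\beta(\CC)|\HH|^2\ge-\lambda|\HH|^2.
\end{equation}
Since $g(\CC):\CC=|g(\CC)||\CC|$, distinguishing between small and large $|\CC|$ gives, for any $\delta>0$,
\begin{equation}\label{eq-g2}
g(\CC):\CC\le\gamma W(\CC)\le K\big(1+g(\CC):\CC\big),\qquad |g(\CC)|\le\delta\,g(\CC):\CC+K_\delta.
\end{equation}
Furthermore,
\begin{equation}\label{eq-g3}
|g(\CC)||\HH|\le\delta\big(Dg(\CC)\HH:\HH+\lambda|\HH|^2\big)+K_\delta\big(1+|\HH|^2+|\CC|^2+W(\CC)\big).
\end{equation}
For $\gamma\le2$ this holds because $|g(\CC)|\le K(1+|\CC|)$. For $\gamma>2$ it follows from \eqref{eq-g1}, \eqref{eq-g2} and $\beta|\CC||\HH|\le\delta\beta|\HH|^2+\beta|\CC|^2/(4\delta)$.

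We also fix the field $j=\nabla\psi\in\Ho^1(\Ob)$, where $-\Delta\psi=S$ in $\Omega$ and $\partial_\nu\psi=0$ on $\partial\Omega$. Thus $\io S\phi=\io j\cdot\nabla\phi$ for all $\phi\in H^1$. Finally, let $\mathcal X=\{\CC\in H^2(\Omega;\Sym):\mathcal B\CC=\mathbf 0\text{ on }\partial\Omega\}$.

\begin{lemma}\label{le-local}
Let $\CC_0\in\mathcal X$ and $\CC_0\ge0$. Then \eqref{eq-main} has a solution on a maximal interval $[0,T_*)$ such that $\CC\ge0$,
\[
\CC\in\Ho\big([0,T_*);\V\cap\Ho^{1/5}(\Ob)\big)\cap\Ho^1\big((0,T_*);\V\cap\Ho^{1/5}(\Ob)\big),
\]
and $\CC(t),p(t)\in\Ho^2(\Ob)$ for $0<t<T_*$. If $T_*<\infty$, then $\|\CC(t)\|_{\Ho^{1/5}}$ is unbounded as $t\uparrow T_*$.
\end{lemma}

\begin{proof}
Let $Y$ be the domain of $(1-\kappa\Delta)^{7/8}$ in $L^2(\Omega;\Sym)$, with the boundary condition $\mathcal B$. As $d\le3$, we have $Y\hookrightarrow\V\cap\Ho^{1/5}(\Ob)$. By Lemma \ref{le-schauder}, the map $F(\CC)=\nabla p\otimes\nabla p-g(\CC)$ is locally Lipschitz from the open set $\{\CC\in Y:r\I+\CC>0\text{ on }\Ob\}$ into $L^2$. By \cite[Theorems 3.3.3 and 3.5.2]{He81} there is a unique maximal solution $\CC\in\Ho([0,T_*);Y)\cap\Ho^1((0,T_*);Y)$ with $\CC(t)\in\mathcal X$. Since $\kappa\Delta\CC=\CC_t-F(\CC)\in\Ho^{1/5}(\Ob)$, elliptic Schauder estimates give $\CC(t)\in\Ho^{2+1/5}(\Ob)$, and then $p(t)\in\Ho^{2+1/5}(\Ob)$.

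For $\xi\in\R^d$, the function $u=\CC\xi\cdot\xi$ satisfies
\begin{equation}\label{eq-xi}
u_t-\kappa\Delta u+\beta(\CC)u=(\xi\cdot\nabla p)^2\ge0.
\end{equation}
Testing with the negative part of $u$ shows that $\CC\ge0$.

Suppose that $T_*<\infty$ and that $\|\CC\|_{\Ho^{1/5}}$ stays bounded. Since $\A\ge r\I$, Lemma \ref{le-schauder} shows that $F(\CC)$ is bounded in $L^2$. By the variation of constants formula, $\CC(t)$ converges in $Y$ as $t\uparrow T_*$. The limit is positive semidefinite, so the solution can be continued, which is a contradiction.
\end{proof}

The next lemma expresses the convexity of the pumping energy. It also holds for $r=0$ and for $\eps=0$.

\begin{lemma}\label{le-comp}
Let $\A_1,\A_2\in L^\infty(\Omega;\Sym)$ and $p_1,p_2\in H^1$ satisfy $\io\A_i\nabla p_i\cdot\nabla\phi=\io S\phi$ for all $\phi\in H^1$. Then $q=p_1-p_2$ satisfies
\begin{equation}\label{eq-ell}
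\io(\A_1+\A_2)\nabla q\cdot\nabla q=-\io(\A_1-\A_2):(\nabla p_1\otimes\nabla p_1-\nabla p_2\otimes\nabla p_2).
\end{equation}
Moreover, let $(\CC_1,p_1)$ and $(\CC_2,p_2)$ solve \eqref{eq-wC}--\eqref{eq-wp} on some time interval, with the same parameters and with the regularity and sign of strong solutions. Then
\begin{equation}\label{eq-comp}
\frac12\frac d{dt}\|\CC_1-\CC_2\|^2+\kappa\|\nabla(\CC_1-\CC_2)\|^2\le\lambda\|\CC_1-\CC_2\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\io(\A_1\nabla p_1-\A_2\nabla p_2)\cdot\nabla q=0$ and
\[
2(\A_1\nabla p_1-\A_2\nabla p_2)=(\A_1+\A_2)\nabla q+(\A_1-\A_2)\nabla(p_1+p_2).
\]
As $\A_1-\A_2$ is symmetric, this gives \eqref{eq-ell}. Now test the difference of the two equations \eqref{eq-wC} with $\CC_1-\CC_2=\A_1-\A_2$. The right-hand side is nonpositive by \eqref{eq-ell}. The map $\CC\mapsto g(\CC)+\lambda\CC$ is monotone by \eqref{eq-g1}, and this persists for $\eps=0$, $\gamma>1$. Hence \eqref{eq-comp} follows.
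\end{proof}

In the rest of this section $(\CC,p)$ is the solution given by Lemma \ref{le-local}, and $\tau\in(0,1]$ is fixed. Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$, and note that $\rho^{3/4}\in H^1_0$ and $\rho^{-3/4}\in L^1$. We call $\B$ \emph{admissible} if $\B=\B'+b\rho^{3/4}\I$ with $b>0$ and $0\le\B'\in\Ho_c^\infty(\Omega;\Sym)$. Admissible tensors are dense among the positive semidefinite elements of $L^2$.

\begin{lemma}\label{le-energy}
For each admissible $\B$ there is $K_\B>0$ such that
\begin{equation}\label{eq-init}
\|\CC(t)-\B\|^2\le\|\CC_0-\B\|^2+K_\B t,\quad 0\le t<T_*.
\end{equation}
Moreover, for $\tau\le t<T_*$,
\begin{equation}\label{eq-basic}
\E[\CC(t)]+\|\CC(t)\|_{H^1}+\|\CC_t(t)\|+\int_\tau^{T_*}\|\CC_t(s)\|^2ds\le K.
\end{equation}
\end{lemma}

\begin{proof}
Put $P=\io\A\nabla p\cdot\nabla p=\io Sp=\io j\cdot\nabla p$. Young's inequality gives
\[
2P\le\io\B\nabla p\cdot\nabla p+\frac1b\io|j|^2\rho^{-3/4}.
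\]
Testing the first equation with $\CC-\B$, we therefore obtain
\[
\frac12\frac d{dt}\|\CC-\B\|^2+\kappa\io\nabla\CC:\nabla(\CC-\B)+\io g(\CC):(\CC-\B)\le P-\io\B\nabla p\cdot\nabla p\le K_\B-P.
\]
By \eqref{eq-g2} we have $|g(\CC)||\B|\le\frac12g(\CC):\CC+K_\B$. Hence
\[
\frac d{dt}\|\CC-\B\|^2+\kappa\|\nabla\CC\|^2+\io g(\CC):\CC+2P\le K_\B.
\]
This proves \eqref{eq-init}. With $\B=\rho^{3/4}\I$ and \eqref{eq-g2}, it also gives $\int_0^t\E[\CC]\,ds\le K(1+t)$.

Differentiating $P=2\io Sp-\io\A\nabla p\cdot\nabla p$ and using \eqref{eq-wp}, we find $P'=-\io\CC_t\nabla p\cdot\nabla p$. Testing the first equation with $\CC_t$ then yields
\begin{equation}\label{eq-diss}
\frac d{dt}\E[\CC]=-\|\CC_t\|^2.
\end{equation}
Thus the energy is nonincreasing and $\E[\CC(t)]\le K(1+1/t)$. In particular $\int_{\tau/2}^{T_*}\|\CC_t\|^2ds\le K$, and $\|\nabla\CC\|^2+\io|\CC|^\gamma\le K$ for $t\ge\tau$. Let $\overline\CC$ be the mean of $\CC$. By the inequalities of Poincar\'e and Chebyshev, there is a point of $\Omega$ at which both $|\CC-\overline\CC|$ and $|\CC|$ are at most $K$. So $|\overline\CC|\le K$ and $\|\CC\|_{H^1}\le K$.

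Finally, apply \eqref{eq-comp} to $\CC$ and its translate by $h$ in time, divide by $h^2$ and let $h\to0$. This gives $\|\CC_t(t)\|\le e^{\lambda(t-s)}\|\CC_t(s)\|$ for $0<s<t$. Averaging the square of this inequality over $s\in(t-\frac\tau2,t)$ bounds $\|\CC_t(t)\|$.
\end{proof}

The next three lemmas concern a fixed time $t\in[\tau,T_*)$. The energy only bounds $r\|\nabla p\|^2$. To remove the factor $r$, we use the trace of the first equation,
\begin{equation}\label{eq-tr}
|\nabla p|^2=\tr\big(\CC_t-\kappa\Delta\CC+g(\CC)\big).
\end{equation}

\begin{lemma}\label{le-trace}
For every scalar function $0\le f\in\V$,
\begin{equation}\label{eq-f}
\io f|\nabla p|^2\le K\|f\|_{H^1}+\sqrt d\io f\,|g(\CC)|.
\end{equation}
Moreover,
\begin{equation}\label{eq-gradp}
\io(1+|\A|)|\nabla p|^2\le K.
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{eq-f}, multiply \eqref{eq-tr} by $f$, integrate by parts and use \eqref{eq-basic}. The choice $f=|\CC|$, together with \eqref{eq-g2} and $r\|\nabla p\|^2\le\E[\CC]$, gives
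\begin{equation}\label{eq-Ap}
\io|\A||\nabla p|^2\le K.
\end{equation}
Next, $\io|g(\CC)|\le K$ by \eqref{eq-g2}, so integrating \eqref{eq-tr} yields
\begin{equation}\label{eq-flux}
\|\nabla p\|^2\le K\big(1+\|\partial_\nu\CC\|_{L^2(\partial\Omega)}\big).
\end{equation}
This finishes the proof in the Neumann case.

In the Dirichlet case we use a Rellich-type identity. Let $N$ be a smooth field on $\Ob$ with $N=\nu$ on $\partial\Omega$, and put $\partial_N=N\cdot\nabla$. Since the tangential derivatives of $\CC$ vanish on $\partial\Omega$,
\[
-\io\Delta\CC:\partial_N\CC\le-\frac12\int_{\partial\Omega}|\partial_\nu\CC|^2d\sigma+K\|\nabla\CC\|^2.
\]
Also $\io g(\CC):\partial_N\CC=W(\mathbf 0)|\partial\Omega|-\io W(\CC)\dv N$. Multiplying the first equation by $\partial_N\CC$ and using \eqref{eq-basic}, we get
\[
\io\partial_N\CC\,\nabla p\cdot\nabla p\le K-\frac\kappa2\int_{\partial\Omega}|\partial_\nu\CC|^2d\sigma.
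\]
On the other hand, \eqref{eq-Ap} and \eqref{eq-wp} with $\phi=\partial_Np$ give
\begin{align*}
\io\partial_N\CC\,\nabla p\cdot\nabla p&=\io\partial_N(\A\nabla p\cdot\nabla p)-2\io\A\nabla p\cdot\partial_N\nabla p\\
&\ge\int_{\partial\Omega}\A\nabla p\cdot\nabla p\,d\sigma-2\io S\,\partial_Np-K\ge-K(1+\|\nabla p\|).
\end{align*}
Hence $\|\partial_\nu\CC\|_{L^2(\partial\Omega)}^2\le K(1+\|\nabla p\|)$. Inserting this into \eqref{eq-flux} gives $\|\nabla p\|\le K$.
\end{proof}

We come to the second order estimates. Let $\mathcal T$ be the set of smooth vector fields $X$ on $\Ob$ with $X\cdot\nu=0$ on $\partial\Omega$. For $X\in\mathcal T$ put
\[
Z=X\cdot\nabla,\qquad Z^*f=-Zf-f\dv X,\qquad J=(\partial_iX_k)_{i,k},\qquad V=Z\nabla p.
\]
Then $\nabla Zf=Z\nabla f+J\nabla f$. Moreover $\io(Zf)h=\io fZ^*h$, with no boundary term. The following lemma is the counterpart of \cite[Lemma 2.4]{CLX25}. Unlike in that lemma, we keep the critical term instead of estimating it.

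\begin{lemma}\label{le-press}
For each $X\in\mathcal T$,
\begin{equation}\label{eq-press}
\io\A V\cdot V+2\io(Z\CC)\nabla p\cdot V\le K\Big(1+\io|Z\CC||\nabla p|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=Z(\A\nabla p)=(Z\CC)\nabla p+\A V$. For $\phi\in\Ho^2(\Ob)$, we use $Z\phi$ as a test function in \eqref{eq-wp} and integrate $Z$ by parts on both sides:
\[
\io\big(Q+(\dv X)\A\nabla p\big)\cdot\nabla\phi-\io\A\nabla p\cdot J\nabla\phi=\io\dv(SX)\,\phi.
\]
By density this holds for $\phi\in\Ho^1(\Ob)$. We take $\phi=Zp$, so that $\nabla\phi=V+J\nabla p$.

The resulting term $\io\A\nabla p\cdot JV$ cannot be bounded by means of $\A V\cdot V$ without knowing the ellipticity ratio of $\A$. We therefore integrate it by parts once more:
\[
-\io\A\nabla p\cdot JZ\nabla p=\io Q\cdot J\nabla p+\io\A\nabla p\cdot\big(ZJ+(\dv X)J\big)\nabla p.
\]
Collecting terms, we arrive at
\begin{align*}
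\io Q\cdot V={}&\io\dv(SX)\,Zp-2\io(Z\CC)\nabla p\cdot J\nabla p-\io\A V\cdot\big(2J\nabla p+(\dv X)\nabla p\big)\\
&-\io\A\nabla p\cdot\big(ZJ+2(\dv X)J-J^2\big)\nabla p.
\end{align*}
Since $\A\ge0$, we have $|\A V\cdot w|\le\frac12\A V\cdot V+\frac12|\A||w|^2$ for all $w\in\R^d$. By \eqref{eq-gradp}, the right-hand side above is therefore at most
\[
\frac12\io\A V\cdot V+K+K\io|Z\CC||\nabla p|^2.
\]
As $Q\cdot V=\A V\cdot V+(Z\CC)\nabla p\cdot V$, this is \eqref{eq-press}.
\end{proof}

\begin{lemma}\label{le-key}
For each $X\in\mathcal T$,
\begin{equation}\label{eq-key}
\|\nabla Z\CC\|^2+\io\A V\cdot V\le K.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a smooth scalar function with $\mathcal Bu=0$ on $\partial\Omega$, and put $w=Zu$. In the Dirichlet case $w$ and $Z^*w$ vanish on $\partial\Omega$, because $X$ is tangent. So in both cases $-\io\Delta u\,Z^*w=\io\nabla u\cdot\nabla Z^*w$. Using
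\[
\nabla Z^*w=Z^*\nabla w-J\nabla w-w\nabla\dv X\qquad\text{and}\qquad Z\nabla u=\nabla w-J\nabla u,
\]
we find
\[
-\io\Delta u\,Z^*Zu=\|\nabla w\|^2-\io(J+J^{\mathsf T})\nabla u\cdot\nabla w-\io w\nabla u\cdot\nabla\dv X\ge\frac34\|\nabla Zu\|^2-K\|\nabla u\|^2.
\]
The inequality between the two outer expressions involves at most two derivatives of $u$. Approximating by the heat semigroup, we see that it holds for all $u\in H^2$ with $\mathcal Bu=0$, and thus for the entries of $\CC$.

Now multiply the first equation of \eqref{eq-main} by $Z^*Z\CC$. We have
\begin{gather*}
\io g(\CC):Z^*Z\CC=\io Dg(\CC)Z\CC:Z\CC,\qquad
\io(\nabla p\otimes\nabla p):Z^*Z\CC=2\io(Z\CC)\nabla p\cdot V,
\end{gather*}
and $\big|\io\CC_t:Z^*Z\CC\big|\le K(1+\|\nabla Z\CC\|)$ by \eqref{eq-basic}. Put
\[
D=\io\big(Dg(\CC)Z\CC:Z\CC+\lambda|Z\CC|^2\big),
\]
which is nonnegative by \eqref{eq-g1}. Since $\|Z\CC\|\le K$, we obtain
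\[
\frac{3\kappa}4\|\nabla Z\CC\|^2+D\le K(1+\|\nabla Z\CC\|)+2\io(Z\CC)\nabla p\cdot V.
\]
When we add \eqref{eq-press}, the last integral cancels:
\begin{equation}\label{eq-sum}
\frac{3\kappa}4\|\nabla Z\CC\|^2+D+\io\A V\cdot V\le K\Big(1+\|\nabla Z\CC\|+\io|Z\CC||\nabla p|^2\Big).
\end{equation}
The function $f=|Z\CC|$ belongs to $\V$ and satisfies $|\nabla f|\le|\nabla Z\CC|$. By \eqref{eq-f}, \eqref{eq-g3} and \eqref{eq-basic},
\[
\io|Z\CC||\nabla p|^2\le K(1+\|\nabla Z\CC\|)+\sqrt d\,\delta D+K_\delta.
\]
We choose $\delta$ so small that the term containing $D$ is absorbed in \eqref{eq-sum}. The right-hand side is then linear in $\|\nabla Z\CC\|$, and \eqref{eq-key} follows from Young's inequality.
\end{proof}

\begin{corollary}\label{co-global}
We have $T_*=\infty$, and $(\CC,p)$ satisfies \eqref{eq-unif} for all $t\ge\tau$.
\end{corollary}

\begin{proof}
Let $t\in[\tau,T_*)$. Lemmas \ref{le-key} and \ref{le-embed} give $\|\CC\|_{\Ho^\theta(\Ob)}\le K$ for each $\theta<\frac12$. The fields $X=\chi e_i$ with $\chi\in\Ho_c^\infty(\Omega)$ give $\|\CC\|_{H^2(\Omega')}\le K$. Then \eqref{eq-tr} bounds $|\nabla p|^2$ in $L^2(\Omega')$. The other terms of \eqref{eq-unif} are bounded by \eqref{eq-basic} and \eqref{eq-gradp}. Choosing $\theta=\frac15$ and $\tau<T_*$, we conclude from Lemma \ref{le-local} that $T_*=\infty$.
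\end{proof}

\section{The degenerate problem. Proof of Theorem \ref{th-deg}}\label{se-deg}

In this section we remove the smoothness assumption on $\CC_0$ and allow $r$ and $\eps$ to vanish. The pressure equation controls $\nabla p$ only in the directions in which $\CC$ is not small. The remaining directions are singled out by the matrix
\[
\RR_\delta(\CC)=\delta(\delta\I+\CC)^{-1},\qquad 0<\delta\le1.
\]
In the Neumann case we put $\varphi\equiv1$. In the Dirichlet case $\varphi$ is the solution of $-\Delta\varphi=1$ in $\Omega$, $\varphi=0$ on $\partial\Omega$. In both cases $\varphi\in\V$ is smooth and positive in $\Omega$.

\begin{lemma}\label{le-logdet}
The solutions of Section \ref{se-bdd} satisfy
\begin{equation}\label{eq-logdet}
\int_\tau^T\!\!\io\varphi\,\RR_\delta(\CC)\nabla p\cdot\nabla p\,dt\le K(1+T)\,\delta^{a},\qquad T>\tau,\quad 0<\delta\le1.
\end{equation}
Here $a=\gamma-1$ if $1<\gamma<\frac32$ and $a=\frac12$ otherwise, and $K$ may depend on $\eps$ also for $\gamma=1$.
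\end{lemma}

\begin{proof}
Put $h=\delta\log\det(\I+\CC/\delta)$ and $\RR=\RR_\delta(\CC)$. By Corollary \ref{co-global}, $0\le h\le K\sqrt\delta$ for $t\ge\tau$. We have $h_t=\RR:\CC_t$ and $\partial_ih=\RR:\partial_i\CC$, while
\[
\partial_i\CC:\partial_i\RR=-\delta\big|(\delta\I+\CC)^{-1/2}\partial_i\CC\,(\delta\I+\CC)^{-1/2}\big|^2\le0.
\]
Testing the first equation with $\varphi\RR$ thus gives
\[
\io\varphi\,\RR\nabla p\cdot\nabla p\le\frac d{dt}\io\varphi h+\kappa\io\nabla\varphi\cdot\nabla h+\io\varphi\,\beta(\CC)\,\CC:\RR.
\]
The integral $\io\nabla\varphi\cdot\nabla h$ vanishes in the Neumann case. In the Dirichlet case it equals $\io h$, since $h=0$ on $\partial\Omega$.

Next, $\CC:\RR\le d\min\{\delta,|\CC|\}$. If $\gamma\le1$ or $\gamma\ge2$, then $\beta(\CC)$ is bounded, so that $\beta(\CC)\,\CC:\RR\le K\delta$. If $1<\gamma<2$, then $\beta(\CC)\le\alpha|\CC|^{\gamma-2}$, so that $\beta(\CC)\,\CC:\RR\le d\alpha\delta^{\gamma-1}$. Integration over $(\tau,T)$ completes the proof.
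\end{proof}

For brevity, we say that a strong solution is \emph{controlled} if it satisfies \eqref{eq-unif}, \eqref{eq-init}, \eqref{eq-logdet} and $\int_\tau^\infty\|\CC_t\|^2dt\le K$, for all choices of $\tau$, $\theta$, $\Omega'$ and $\B$. The bounds on $\|\CC\|_{\Ho^\theta}$ and $\|\CC_t\|$ imply, by interpolation, that there is $\mu_0=\mu_0(d)\in(0,1)$ with
\begin{equation}\label{eq-holder}
\|\CC(t)-\CC(s)\|_{\Ho^{\mu_0}(\Ob)}\le K|t-s|^{\mu_0},\qquad s,t\ge\tau.
\end{equation}

\begin{lemma}\label{le-compact}
Assume \eqref{eq-H}. Let $(\CC_k,p_k)$ be controlled strong solutions, with constants independent of $k$, for parameters $r_k\to r$, $\eps_k\to\eps$ and initial data $\CC_{0k}\to\CC_0$ in $L^2$. Then, along a subsequence, $\CC_k\to\CC$ locally uniformly in $\Ob\times(0,\infty)$ and $\sqrt\varphi\,\nabla p_k\to\sqrt\varphi\,\nabla p$ in $L^2(\Omega\times(\tau,T))$ for all $0<\tau<T$. The limit $(\CC,p)$ is a strong solution of \eqref{eq-main}, and is controlled with the same constants.
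\end{lemma}

\begin{proof}
By \eqref{eq-holder} and the Arzel\`a--Ascoli theorem, a subsequence of $\CC_k$ converges locally uniformly to some $\CC\ge0$. We may assume that $\CC_k$, $\partial_t\CC_k$ and $p_k$ also converge weakly-$*$ in the spaces furnished by \eqref{eq-unif}. Then \eqref{eq-unif}, the bound on $\int_\tau^\infty\|\CC_t\|^2dt$, \eqref{eq-init} and \eqref{eq-wp} pass to the limit. From \eqref{eq-init} we get $\limsup_{t\to0}\|\CC(t)-\CC_0\|\le2\|\CC_0-\B\|$ for every admissible $\B$. Hence $\CC(t)\to\CC_0$ in $L^2$ as $t\to0$.

To prove the strong convergence of the pressure gradients, put $\A_k=r_k\I+\CC_k$ and $w=\nabla p_k-\nabla p_l$. By \eqref{eq-ell} and the bound on $\|\nabla p_k\|$,
\begin{equation}\label{eq-cauchy}
\io\CC_kw\cdot w\le K\|\A_k-\A_l\|_{L^\infty}\quad\text{for a.e. }t\in(\tau,T).
\end{equation}
For positive semidefinite matrices we have $\I\le\RR_\delta(\CC_k)+\CC_k/\delta$ and $|\RR_\delta(\CC_k)-\RR_\delta(\CC_l)|\le|\CC_k-\CC_l|/\delta$. Therefore
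\[
|w|^2\le2\RR_\delta(\CC_k)\nabla p_k\cdot\nabla p_k+2\RR_\delta(\CC_l)\nabla p_l\cdot\nabla p_l+\frac2\delta|\CC_k-\CC_l||\nabla p_l|^2+\frac1\delta\CC_kw\cdot w.
\]
Multiplying by $\varphi$ and using \eqref{eq-logdet} and \eqref{eq-cauchy}, we obtain
\[
\limsup_{k,l\to\infty}\int_\tau^T\!\!\io\varphi|w|^2dt\le4K(1+T)\delta^a.
\]
As $\delta$ is arbitrary, $\sqrt\varphi\,\nabla p_k$ converges strongly. In particular \eqref{eq-logdet} passes to the limit.

It remains to verify \eqref{eq-wC}. Let $\B\in\V\cap\Ho(\Ob;\Sym)$. For each $\eta>0$ there is $K_\eta$ with $|\B|\le\eta+K_\eta\varphi$, because in the Dirichlet case $\B$ vanishes on $\partial\Omega$. Since $\|\nabla p_k\|$ is bounded, it follows that $\B\nabla p_k\cdot\nabla p_k\to\B\nabla p\cdot\nabla p$ in $L^1(\Omega\times(\tau,T))$. The metabolic terms converge uniformly; if $\eps=0$, this uses $\gamma>1$. So \eqref{eq-wC} holds for a.e.\ $t$. By separability, the exceptional set of times can be chosen independent of the test function.
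\end{proof}

\begin{lemma}\label{le-exist}
Under \eqref{eq-H}, problem \eqref{eq-main} has exactly one strong solution. It is controlled, with constants independent of $r\in[0,1]$.
\end{lemma}

\begin{proof}
Choose $0\le\CC_{0k}\in\Ho_c^\infty(\Omega;\Sym)$ with $\CC_{0k}\to\CC_0$ in $L^2$. Put $r_k=r$ if $r>0$ and $r_k=1/k$ otherwise, and define $\eps_k$ in the same way. Note that $\eps_k$ depends on $k$ only if $\gamma>1$. By Lemma \ref{le-energy}, Corollary \ref{co-global} and Lemma \ref{le-logdet}, the corresponding solutions are global and controlled, uniformly in $k$ and $r$. Lemma \ref{le-compact} yields a controlled strong solution $(\CC,p)$.

Let $(\widetilde\CC,\widetilde p)$ be any strong solution with the same data. By \eqref{eq-comp} and Gronwall's inequality,
\[
\|\CC(t)-\widetilde\CC(t)\|\le e^{\lambda(t-s)}\|\CC(s)-\widetilde\CC(s)\|,\qquad 0<s<t.
\]
Letting $s\to0$ gives $\widetilde\CC=\CC$. Now \eqref{eq-ell} shows that $(r\I+\CC)\nabla(p-\widetilde p)=0$ a.e. This settles the case $r>0$.

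Let $r=0$. From \eqref{eq-wC} we get $\nabla p\otimes\nabla p=\nabla\widetilde p\otimes\nabla\widetilde p$, so that $\nabla\widetilde p=\pm\nabla p$ at almost every point. At points with the minus sign, $\nabla p\in\ker\CC$. On the other hand, $\RR_\delta(\CC)$ dominates the orthogonal projection onto $\ker\CC$. Letting $\delta\to0$ in \eqref{eq-logdet}, we see that $\nabla p\perp\ker\CC$ a.e. Hence $\nabla p=0$ at almost all points with the minus sign, and $\widetilde p=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-deg}]
Existence, uniqueness and i) are contained in Lemma \ref{le-exist}. Statement ii) follows from Lemma \ref{le-compact}, applied to an arbitrary sequence $r_k\to0$, and from the uniqueness of the limit.

For iii), write $(\CC,p)=(\CC^0,p^0)$. For all small $\tau>0$ the matrix $\io\CC(\tau)$ is positive definite. Since $\eps>0$ or $\gamma\ge2$, the approximations $\CC_k$ in the proof of Lemma \ref{le-exist} satisfy $\beta(\CC_k)\le K$ for $t\ge\tau$. We apply the comparison principle to \eqref{eq-xi} and let $k\to\infty$. This gives
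\[
\CC(t)\xi\cdot\xi\ge e^{-K(t-\tau)}e^{\kappa(t-\tau)\Delta}\big(\CC(\tau)\xi\cdot\xi\big)>0\quad\text{in }\Omega,\qquad t>\tau,\ \xi\ne0,
\]
where $e^{s\Delta}$ is the heat semigroup with boundary condition $\mathcal B$. So $\CC$ is positive definite in $\Omega\times(0,\infty)$, and by continuity it is locally uniformly so.

Interior Schauder estimates now bound $\nabla p(t)$ in $\Ho^{\mu_0}_{\rm loc}(\Omega)$, locally uniformly for a.e.\ $t$. By \eqref{eq-ell} and \eqref{eq-holder},
\[
\io\CC(t)\nabla(p(t)-p(s))\cdot\nabla(p(t)-p(s))\le K|t-s|^{\mu_0}\quad\text{for a.e. }s,t\ge\tau.
\]
By interpolation, $\nabla p$ has a representative that is locally H\"older continuous in $(x,t)$. Interior parabolic Schauder estimates \cite[Chapter IV]{LSU68} show that $\CC_t$ and $\nabla^2\CC$ are locally H\"older continuous. Finally, $p(t)\in\Ho^2(\Omega)$ by elliptic regularity.
\end{proof}

\begin{remark}\label{re-one}
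Let $r>0$, $\gamma=1$ and $\eps=0$. Then $g(\CC)$ has to be replaced by a selection $\mathbf G\in\partial W(\CC)$, that is, $|\mathbf G|\le\alpha$ and $\mathbf G=\alpha\CC/|\CC|$ wherever $\CC\ne\mathbf 0$. The constants of Section \ref{se-bdd} do not depend on $\eps$ when $\gamma=1$. So the approximations with $\eps_k=1/k$ converge locally uniformly along a subsequence, and their pressure gradients do so by \eqref{eq-holder} and Lemma \ref{le-schauder}. Their metabolic terms converge weakly-$*$ in $L^\infty$ to such a selection. The limit is a global solution which satisfies \eqref{eq-unif} and $\sup_{t\ge\tau}\|\nabla p(t)\|_{L^\infty}<\infty$. It is unique, because $\partial W$ is monotone and hence \eqref{eq-comp} remains valid.
\end{remark}

\section{Convergence to steady states. Proof of Theorem \ref{th-main}}\label{se-lim}

In this last section we assume \eqref{eq-H} with $r>0$, and $(\CC,p)$ is the solution given by Lemma \ref{le-exist}. All bounds may now depend on $r$.

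\begin{lemma}\label{le-class}
The solution is classical in $\Ob\times(0,\infty)$ and satisfies \eqref{eq-class}. Moreover $\CC_t(t)\to\mathbf 0$ uniformly in $\Ob$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq-unif}, \eqref{eq-holder} and Lemma \ref{le-schauder}, the gradient $\nabla p$ is bounded and uniformly H\"older continuous on $\Ob\times[\tau,\infty)$. The same is true of $g(\CC)$, since $g$ is locally H\"older continuous on $\Sym$. Thus $\CC$ solves a linear heat equation with a uniformly H\"older continuous right-hand side.

We multiply $\CC$ by cut-off functions in time and apply the Schauder estimates of \cite[Theorems IV.5.2 and IV.5.3]{LSU68}. They give $\mu\in(0,1)$ such that $\CC$ is bounded in $\Ho^{2+\mu,1+\mu/2}(\Ob\times[t,t+1])$, uniformly for $t\ge2\tau$. Lemma \ref{le-schauder} then bounds $p(t)$ in $\Ho^{2+\mu}(\Ob)$. Finally, $\CC_t$ is uniformly continuous on $\Ob\times[1,\infty)$ and square integrable there, so it tends to zero uniformly.
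\end{proof}

\begin{lemma}\label{le-conv}
There is a classical stationary solution $(\CC_\infty,p_\infty)$ such that $(\CC(t),p(t))\to(\CC_\infty,p_\infty)$ in $\Ho^2(\Ob)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{le-class} there are times $t_k\to\infty$ along which $(\CC,p)$ converges in $\Ho^2(\Ob)$ to a classical stationary solution $(\CC_\infty,p_\infty)$ with $\CC_\infty\ge0$. In view of \eqref{eq-class} and Lemma \ref{le-schauder}, it suffices to prove that $\|\CC(t)-\CC_\infty\|\to0$. If $\gamma\ge1$, this norm is nonincreasing by \eqref{eq-comp}, and the claim follows.

Let $\gamma<1$, so that $\eps>0$. We use the method of Simon \cite{Si83}. On the open set $\mathcal U=\{\CC\in\mathcal X:r\I+\CC>0\text{ on }\Ob\}$ the energy \eqref{eq-energy} has the $L^2$-gradient
\[
\mathcal M(\CC)=-\kappa\Delta\CC+g(\CC)-\nabla p\otimes\nabla p.
\]
The embedding $\mathcal X\hookrightarrow\Ho^{1/5}(\Ob)$ is compact, and $g$ is real analytic on $\Sym$. By Lemma \ref{le-schauder}, the map $\mathcal M:\mathcal U\to L^2$ is therefore real analytic, and $\mathcal M'(\CC_\infty)$ is a compact perturbation of the isomorphism $1-\kappa\Delta:\mathcal X\to L^2$. Hence Lemma \ref{le-LS} applies.

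The orbit $\{\CC(t):t\ge1\}$ is precompact in $\mathcal X$, so the topologies of $\mathcal X$ and $L^2$ agree on its closure. Consequently there are $c,\sigma>0$ and $\vartheta\in[\frac12,1)$ such that
\[
\|\CC_t(t)\|=\|\mathcal M(\CC(t))\|\ge c\,\big|\E[\CC(t)]-\E[\CC_\infty]\big|^{\vartheta}\quad\text{if }t\ge1\text{ and }\|\CC(t)-\CC_\infty\|<\sigma.
\]
By uniqueness, $\CC$ coincides for $t\ge1$ with the solution of Lemma \ref{le-local} starting from $\CC(1)$. So \eqref{eq-diss} holds, and $\E[\CC(t)]$ decreases to $\E[\CC_\infty]$.

If this value is reached in finite time, the solution is stationary from then on. Otherwise $\Phi(t)=(\E[\CC(t)]-\E[\CC_\infty])^{1-\vartheta}$ satisfies $-\Phi'\ge c(1-\vartheta)\|\CC_t\|$ as long as $\|\CC(t)-\CC_\infty\|<\sigma$. For such times after $t_k$,
\[
\|\CC(t)-\CC_\infty\|\le\|\CC(t_k)-\CC_\infty\|+\frac{\Phi(t_k)}{c(1-\vartheta)}.
\]
The right-hand side tends to zero as $k\to\infty$. Once it is smaller than $\sigma$, the inequality holds for all $t\ge t_k$ by continuity. This proves the convergence.
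\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Existence and uniqueness were shown in Lemma \ref{le-exist}. Statements i) and ii) are Lemmas \ref{le-class} and \ref{le-conv}. In the situation of iii) we have $\lambda=0$. Thus \eqref{eq-comp} and Poincar\'e's inequality give
\[
\frac d{dt}\|\CC_1-\CC_2\|^2\le-2\kappa\lambda_1\|\CC_1-\CC_2\|^2
\]
for any two solutions. Applied to two stationary solutions, this shows that they coincide. Applied to $\CC$ and $\CC_\infty$, it gives \eqref{eq-exp}.
\end{proof}

\appendix
\section{Appendix}

The first lemma summarizes the Schauder theory for the pressure equation.

\begin{lemma}\label{le-schauder}
Let $\mu\in(0,1)$. For a positive definite $\A\in\Ho^\mu(\Ob;\Sym)$, let $p[\A]\in H^1$ be the solution with zero mean of $\io\A\nabla p\cdot\nabla\phi=\io S\phi$, $\phi\in H^1$. Then $\A\mapsto p[\A]$ is real analytic with values in $\Ho^{1+\mu}(\Ob)$. It is bounded and Lipschitz on bounded subsets of $\{\A\ge r\I\}$ for each $r>0$. It also maps subsets of $\{\A\ge r\I\}$ that are bounded in $\Ho^{1+\mu}(\Ob)$ into bounded subsets of $\Ho^{2+\mu}(\Ob)$.
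\end{lemma}

\begin{proof}
For $f\in\Ho^\mu(\Ob;\R^d)$ put $T_\A f=\nabla u$, where $\io\A\nabla u\cdot\nabla\phi=\io f\cdot\nabla\phi$ for all $\phi\in H^1$. By the Schauder estimate for the conormal problem \cite[Chapter 5]{Li13}, the operator $T_\A$ is bounded on $\Ho^\mu(\Ob;\R^d)$. Its norm depends only on $\Omega$, $\mu$, $\|\A\|_{\Ho^\mu}$ and a positive lower bound for $\A$. We have $\nabla p[\A]=T_\A j$ and
\[
\nabla p[\A+\HH]-\nabla p[\A]=-T_\A\big(\HH\nabla p[\A+\HH]\big).
\]
This gives the Lipschitz bound. For small $\HH$ it also gives the convergent expansion $\nabla p[\A+\HH]=\sum_{n\ge0}(-T_\A\HH)^nT_\A j$. The last assertion is the Schauder estimate for the oblique derivative problem \cite[Section 6.7]{GT83}.
\end{proof}

The next lemma is an anisotropic Sobolev embedding. The fields in $\mathcal T$ were defined before Lemma \ref{le-press}.

\begin{lemma}\label{le-embed}
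Let $d\in\{2,3\}$. There are $X_1,\dots,X_n\in\mathcal T$ such that for each $\theta\in(0,\frac12)$
\[
\|u\|_{\Ho^\theta(\Ob)}\le K\Big(\|u\|_{H^1}+\sum_{k=1}^n\|\nabla(X_k\cdot\nabla u)\|\Big),\qquad u\in\Ho^2(\Ob).
\]
\end{lemma}

\begin{proof}
Take a finite partition of unity such that each of its members $\chi$ is supported either in $\Omega$ or in a chart $y=(y',y_d)$ in which $\Omega=\{y_d>0\}$. In the first case let $y=x$. The fields $\chi\partial_{y_i}$ with $i<d$ belong to $\mathcal T$, and we let $X_1,\dots,X_n$ be all of them.

Regard $v=\chi u$ as a function of $y$. Extend it by zero, and in the boundary case also by even reflection in $y_d$. The reflection is bounded on $H^1$ and commutes with $\partial_{y_i}$ for $i<d$. Hence
\[
\Big(\int_{\R^d}(1+|\xi|^2)(1+|\xi'|^2)|\widehat v(\xi)|^2d\xi\Big)^{1/2}
\]
is bounded by the right-hand side of the asserted inequality. Since $\theta<\frac12$ and $d\le3$,
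\[
\int_{\R^d}\frac{(1+|\xi|^2)^{\theta-1}}{1+|\xi'|^2}\,d\xi=c_\theta\int_{\R^{d-1}}(1+|\xi'|^2)^{\theta-\frac32}d\xi'<\infty.
\]
The Cauchy--Schwarz inequality now bounds $\int_{\R^d}(1+|\xi|^2)^{\theta/2}|\widehat v|\,d\xi$, which in turn controls $\|v\|_{\Ho^\theta}$.
\end{proof}

Finally, we recall the \L ojasiewicz--Simon inequality, in a special case of \cite[Theorem 2]{FM20}.

\begin{lemma}\label{le-LS}
Let a Banach space $\mathcal X$ be continuously and densely embedded in a Hilbert space $\mathcal H$, and let $\mathcal U\subset\mathcal X$ be open. Let $\E\in\Ho^2(\mathcal U)$ satisfy $\E'(u)v=(\mathcal M(u),v)_{\mathcal H}$, where $\mathcal M:\mathcal U\to\mathcal H$ is real analytic. Suppose that $\mathcal M(u_\infty)=0$ and that $\mathcal M'(u_\infty):\mathcal X\to\mathcal H$ is a Fredholm operator of index zero. Then there are $c>0$ and $\vartheta\in[\frac12,1)$ such that
\[
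\|\mathcal M(u)\|_{\mathcal H}\ge c\,|\E(u)-\E(u_\infty)|^\vartheta
\]
for all $u$ in a neighbourhood of $u_\infty$ in $\mathcal X$.
\end{lemma}

\end{document}
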